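# A Transmission Law for Gaussian Wavepackets in Nonlinear PT-symmetric Oligomers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Gaussian wavepacket of width $s$ incident on a nonlinear oligomer with gain and loss inside an infinite linear Schrödinger lattice. Under spectral conditions, we prove that its transmittivity and reflectivity equal explicit integrals of the plane wave response, up to an error $O(s^{-2})$. The amplitude need not be small and the plane waves need not be stable. For the PT-symmetric dimer at the band center, we verify the conditions for gain $0<\gamma\le0.1$ and amplitude $I\le1$. For small $\gamma$ we also verify them up to amplitudes of order $e^{c/\gamma}$, although plane waves incident on the gain site are unstable once their transmitted amplitude reaches $0.54\gamma$. In these ranges we prove that the packet arriving from the lossy side is transmitted better.

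## I. Introduction

Since the work of Bender and Boettcher [1], systems with balanced gain and loss have passed from spectral theory to optical experiments [2], and their nonlinear waves have been widely studied [3]. A related theme is non-reciprocal propagation. Lepri and Casati [4] showed that a few asymmetric nonlinear sites can turn a linear lattice into a wave diode.

D'Ambroise, Kevrekidis and Lepri [5] combined these themes. They computed the plane wave transmission of PT-symmetric oligomers exactly, but found numerically that the plane waves are typically unstable. They therefore simulated Gaussian wavepackets and observed asymmetric transmission there too. They had no relation between the two transmission coefficients, and posed the analytical determination of the wavepacket coefficients as an open problem.

Later work treated the instability semi-analytically on finite lattices [6] and simulated wavepackets for saturable oligomers [7, 8]. Ref. [8] remarks that a weak instability should be harmless if the packet is short enough. Averaging a stationary response over a pulse is a familiar approximation in optics [9], and simulations support a stationary description of wide packets in a continuum model [10]. The closest rigorous results known to us are nonlinear adiabatic theorems for bound states [11] and convergence to a steady state for weakly nonlinear samples with leads [12]. They do not cover the present problem.

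Here we prove a formula for the wavepacket coefficients in the limit of large width, for any oligomer length and any wavenumber inside the band. The main obstacle is that an instability amplifies errors by a factor exponential in the width. We overcome it with an exponentially accurate approximate solution, which exists because a Gaussian is analytic. This use of analyticity comes from Neishtadt's theory of delayed loss of stability [13]. We implement it for a system with continuous spectrum and for all times.

Section II states and proves the general law. Section III verifies its hypotheses for the dimer and determines the direction of rectification. Section IV gives our conclusions, and the longer estimates are in the Appendix.

## II. Theoretical Analysis

### A. Stationary DNLS

The model of [5] is
$$
i\dot\phi=H\phi+\mathcal N(\phi),\qquad (H\phi)_n=V_n\phi_n-\phi_{n+1}-\phi_{n-1},\qquad \mathcal N(\phi)_n=\alpha_n|\phi_n|^2\phi_n. \tag{1}
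$$
Here $V_n\in\mathbb C$ and $\alpha_n\in\mathbb R$ vanish outside $1\le n\le N$, with $N\ge2$. We write $P$ for restriction to these sites and $\|\cdot\|$ for the norm of $\ell^2(\mathbb Z)$. The norm grows at most exponentially, so solutions are global. We treat incidence from the left. The other direction follows by reflecting the oligomer.

Fix $k\in(0,\pi)$ and set $E(q)=-2\cos q$, $\omega=E(k)$, $v=2\sin k$. With $z=e^{ik}$, a plane wave state $\psi e^{-i\omega t}$ has $\psi_n=R_0z^n+Rz^{-n}$ for $n\le1$ and $\psi_n=Tz^n$ for $n\ge N$. Eliminating $\psi_0$ and $\psi_{N+1}$ gives
$$
M(z)P\psi+\mathcal N(P\psi)=(1-z^2)R_0\,\mathbf e_1. \tag{2}
$$
The $N\times N$ matrix $M(z)$ is tridiagonal with off-diagonal entries $-1$. Its diagonal entries are $V_n+1/z$ for $n=1,N$, and $V_n+z+1/z$ otherwise.

Our first assumption excludes linear bound states, spectral singularities and band-edge resonances:

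**(A)** $\det M(z)\ne0$ for $0<|z|\le1$.

For the dimer $V=(i\gamma,-i\gamma)$ we have $z^2\det M=1-(1-\gamma^2)z^2$. Thus (A) holds for $0<\gamma<\sqrt2$, that is, up to the known linear threshold [14]. For the trimer $V=(i\gamma,0,-i\gamma)$ we have $z^3\det M=1+(\gamma^2-1)z^2+\gamma^2z^4$, and (A) holds for $0<\gamma<1$.

Solving (2) backwards from $n=N$, as in [5], gives $\psi_n=T\Psi_n(X)$ and $R_0=TD(X)$, where $X=|T|^2$ and $\Psi_n$, $D$ are polynomials. Hence
$$
|R_0|^2=h(X):=XD(X)\bar D(X),\qquad |R|^2=h_R(X)
$$
are real polynomials. A bar on an analytic function means $\bar D(X)=\overline{D(\bar X)}$. The plane wave transmission coefficient is $X/h(X)$, and (A) gives $D(0)\neq0$.

For the peak input intensity $J_0$, defined below, we assume that the branch starting at zero has no fold:

**(B)** $h'>0$ on $[0,X_0]$, where $h(X_0)=J_0$.

Let $X(J)$ be the inverse of $h$ on $[0,J_0]$.

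For real $|\nu|<2-|\omega|$, define $q\in(0,\pi)$ by $E(q)=\omega+\nu$, and put $z(\nu)=e^{iq}$, $v(\nu)=2\sin q$. Set
$$
L(\nu)=\begin{pmatrix}M(z(\nu))&0\\0&\overline{M(z(-\nu))}\end{pmatrix},\qquad
\mathcal D(\nu,X)=\det\left[L(\nu)+X\begin{pmatrix}2\alpha\Psi\bar\Psi&\alpha\Psi^2\\ \alpha\bar\Psi^2&2\alpha\Psi\bar\Psi\end{pmatrix}\right], \tag{3}
$$
where the last four blocks are diagonal matrices.

We have $\mathcal D(0,X)\ne0$ on $[0,X_0]$. Indeed, this is the Jacobian determinant of the left side of (2). A null vector would be a variation with $\delta R_0=0$, and the backward recursion forces $\delta T\neq0$. This is impossible, since the map $T\mapsto TD(|T|^2)$ has Jacobian $|D+XD'|^2-|XD'|^2=h'(X)>0$.

### B. Time Propagation

We start the Gaussian of [5] at time $t_0=n_0/v$, so that it reaches the oligomer near $t=0$:
$$
\phi_n(t_0)=Ie^{-i\omega t_0}e^{ikn-(n-n_0)^2/s^2},\qquad n_0=-\ell s^2. \tag{4}
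$$
The numbers $I,\ell>0$ are fixed and $s\to\infty$. The simulations of [5] correspond to $I=1$, $\ell=1/2$, $s=10$. Constants $C,c>0$ never depend on $s$.

Put $\epsilon=v/s$, $\tau=\epsilon t$ and $b=2\ell\cot k$. After dispersive spreading, the envelope and intensity reaching the oligomer are, to leading order,
$$
A(\tau)=\frac{I\,e^{-\tau^2/(1+ib)}}{\sqrt{1+ib}},\qquad J(\tau)=A\bar A=J_0e^{-2\tau^2/(1+b^2)},\qquad J_0=\frac{I^2}{\sqrt{1+b^2}}.
$$
Let $U(\tau)=A(\tau)\Psi(X)/D(X)$, with $X=X(J(\tau))$. This is the solution of (2) with $R_0=A(\tau)$.

Two exponents enter the result. The first measures instability. Write $\mathcal N'(u)y=\alpha(2|u|^2y+u^2\bar y)$, and let $\Gamma(J)$ be the largest real part of the spectrum of the real-linear operator $-i(H-\omega+\mathcal N'(\psi))$, at the plane wave of input intensity $J$. This operator is a finite-rank perturbation of a skew-adjoint one. Hence $\Gamma\ge0$, and any unstable spectrum consists of eigenvalues. Set
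$$
G=\int_{-\infty}^\infty\Gamma(J(\tau))\,d\tau .
$$

The second measures analyticity. Let $K_\sigma=\{J(\tau):|\operatorname{Im}\tau|\le\sigma\}\cup\{0\}$. For $\sigma>0$ and $0<\rho<2-|\omega|$, call $(\sigma,\rho)$ *admissible* if $X(J)$ extends analytically to a neighborhood of $K_\sigma$ and
$$
\mathcal D(\nu,X(J))\ne0\qquad\text{for }J\in K_\sigma,\ -\rho\le\nu\le\rho .
$$
The compact set $K_\sigma$ shrinks to $[0,J_0]$ as $\sigma\to0$, so all sufficiently small pairs are admissible.

**Theorem 1.** *Assume (A), (B), and $G<\sigma\rho$ for some admissible pair. For large $s$, the limits*
$$
\mathcal T=\lim_{t\to\infty}\frac{\sum_{n>N}|\phi_n(t)|^2}{\|\phi(t_0)\|^2},\qquad
\mathcal R=\lim_{t\to\infty}\frac{\sum_{n<1}|\phi_n(t)|^2}{\|\phi(t_0)\|^2}
$$
*exist and satisfy*
$$
\mathcal T=\frac{2}{\sqrt\pi J_0}\int_0^{X_0}\sqrt{\ln\frac{J_0}{h(X)}}\,dX+O(s^{-2}), \tag{5}
$$
$$
\mathcal R=\frac{2}{\sqrt\pi J_0}\int_0^{X_0}h_R'(X)\sqrt{\ln\frac{J_0}{h(X)}}\,dX+O(s^{-2}). \tag{6}
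$$
*Moreover, $P\phi(t)=e^{-i\omega t}U(\epsilon t)+O(s^{-1})$ uniformly for $t\ge t_0$, and $P\phi(t)\to0$ as $t\to\infty$.*

If one normalizes by the final mass instead, the transmitted fraction is $\mathcal T/(\mathcal T+\mathcal R)$.

The proof uses a local smoothing estimate of Kato type [15], proved in Appendix 1.

**Lemma 1.** *Assume (A). If $i\dot y=Hy+S$ on $[t_1,t_2]$, with $S$ supported on the oligomer, then*
$$
\sup_t\|y(t)\|+\sum_{n=0}^{N+1}\|y_n\|_{L^2_t}\le C\big(\|y(t_1)\|+\|S\|_{L^2_t}\big),
$$
*with $C$ independent of the interval.*

In particular $\|e^{-itH}\|\le C$ for $t\ge0$, and Gronwall's inequality gives $\Gamma(J)\le CJ$.

**Corollary.** *Assume (A). Suppose that (B) holds up to an intensity $J_*\ge0$ and that $\Gamma=0$ on $[0,J_*]$. Then the conclusions of Theorem 1 hold for all $0<J_0\le J_*+\delta$, for some $\delta>0$.*

Indeed, one small pair is admissible for all $J_0$ up to slightly beyond $J_*$. For $J_0\le J_*$ we have $G=0$. If $J_0\downarrow J_*>0$, the interval on which $J(\tau)>J_*$ shrinks to a point, so $G\to0$. If $J_*=0$, then $G\le CJ_0$.

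The choice $J_*=0$ is always allowed. Thus the law holds on an interval of amplitudes, for every $k$, for the dimer with $0<\gamma<\sqrt2$ and the trimer with $0<\gamma<1$.

### C. An Exponentially Accurate Solution

We now prove Theorem 1, with the convention $w(\tau)=\int\hat w(\xi)e^{-i\xi\tau}d\xi$.

*The incident wave.* Define
$$
\Phi^{\rm in}_n(t)=\frac{Is\,e^{-i\omega t_0}}{2\sqrt\pi}\int e^{-s^2\kappa^2/4+ikn+i\kappa(n-n_0)-iE(k+\kappa)(t-t_0)}\,d\kappa, \tag{7}
$$
where we integrate over $k+\kappa\in(0,\pi)$ with $|E(k+\kappa)-\omega|\le\rho$. Integration over all real $\kappa$ would give the free evolution of (4). Parseval's identity on intervals of length $2\pi$ therefore gives $\|\Phi^{\rm in}(t_0)-\phi(t_0)\|\le Ce^{-cs^2}$.

Substitute $E(k+\kappa)-\omega=\nu=\epsilon\xi$. Then $\Phi^{\rm in}_n=e^{-i\omega t}\int a_\epsilon(\xi)z(\epsilon\xi)^ne^{-i\xi\tau}d\xi$, where $a_\epsilon=0$ for $|\epsilon\xi|>\rho$ and otherwise
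$$
a_\epsilon(\xi)=\frac{Iv\,e^{-\xi^2\beta(\epsilon\xi)}}{2\sqrt\pi\,v(\epsilon\xi)},\qquad \beta(\nu)=\frac{v^2\kappa^2}{4\nu^2}+i\ell v\,\frac{\nu-v\kappa}{\nu^2}.
$$
The function $\beta$ is smooth, $\operatorname{Re}\beta\ge c$, and $\beta(0)=(1+ib)/4$. Taylor's formula gives, with constants $\kappa_1,\kappa_3$,
$$
a_\epsilon(\xi)=\hat A(\xi)\big[1+\epsilon(\kappa_1\xi+\kappa_3\xi^3)\big]+O(\epsilon^2e^{-c\xi^2}). \tag{8}
$$

*The equation on the oligomer.* Extend $L$ by constants outside $[-\rho,\rho]$, so that it is bounded and Lipschitz. Let $L_\epsilon$ be the Fourier multiplier $L(\epsilon\xi)$. For $w=(u,\tilde u)$ put $F(w)=(\alpha u^2\tilde u,\alpha\tilde u^2u)$. We solve
$$
L_\epsilon w+F(w)=S_\epsilon:=(j_\epsilon,\bar j_\epsilon),\qquad \hat j_\epsilon=(1-z(\epsilon\xi)^2)a_\epsilon\mathbf e_1, \tag{9}
$$
in the space $\mathcal X$ with norm $\|e^{\sigma|\xi|}\hat w\|_{L^1}+\|e^{\sigma|\xi|}\hat w\|_{L^2}$. By Young's inequality, $\mathcal X$ is a Banach algebra.

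By compactness, $(\sigma',\rho)$ is admissible for some $\sigma'>\sigma$. The identity $XD\bar D=J$, together with $D(0)\neq0$, shows that $D$ and $\bar D$ do not vanish on $X(K_{\sigma'})$. Hence $W=(U,\bar U)$ is even, analytic and of Gaussian decay in $|\operatorname{Im}\tau|\le\sigma'$. It satisfies $L(0)W+F(W)=S_0$, where $j_0=(1-e^{2ik})A\mathbf e_1$.

Conjugation by the block scalar matrix $\operatorname{diag}(A/D,\bar A/\bar D)$ shows that $L(\nu)+F'(W(\tau))$ has determinant (3). Its inverse $B(\tau,\nu)$ is therefore bounded on the strip, uniformly in real $\nu$. Write $B=L^{-1}+B_1$, where $B_1=-BF'(W)L^{-1}$ has Gaussian decay. Shifting the $\tau$ contour gives
$$
|\hat B_1(\xi,\nu)|+|\hat W(\xi)|\le Ce^{-\sigma'|\xi|}.
$$
Consequently
$$
\mathcal Bw(\tau)=\int B(\tau,\epsilon\xi)\hat w(\xi)e^{-i\xi\tau}d\xi
$$
is uniformly bounded on $\mathcal X$. With $\mathcal A=L_\epsilon+F'(W)$, direct calculation gives
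$$
\widehat{(\mathcal A\mathcal Bw-w)}(\xi')=\int[L(\epsilon\xi')-L(\epsilon\xi)]\hat B_1(\xi'-\xi,\epsilon\xi)\hat w(\xi)\,d\xi .
$$
The kernel is at most $C\epsilon|\xi'-\xi|e^{-\sigma'|\xi'-\xi|}$. Thus $\mathcal A\mathcal B=1+O(\epsilon)$ on $\mathcal X$, and $\mathcal B(\mathcal A\mathcal B)^{-1}$ is a uniformly bounded right inverse of $\mathcal A$.

For $w=W+d$, equation (9) reads
$$
\mathcal Ad=S_\epsilon-S_0-(L_\epsilon-L(0))W-\big[F(W+d)-F(W)-F'(W)d\big]. \tag{10}
$$
The terms independent of $d$ are $O(\epsilon)$ in $\mathcal X$, and the bracket contains only quadratic and cubic terms in $d$. Applying the right inverse and the contraction principle gives a solution with $\|d\|_{\mathcal X}\le C\epsilon$. Every operation commutes with $(u,\tilde u)\mapsto(\bar{\tilde u},\bar u)$, so $\tilde u=\bar u$.

The first correction is odd. To see this, note that $(L_\epsilon-L(0))d=O(\epsilon^2)$ in $L^2_\tau$, and that $L(\nu)=L(0)+\nu L'(0)+O(\nu^2)$. Since $W$ and $B(\tau,0)$ are even, (8) and (10) give
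$$
u=U+\epsilon U^{(1)}+O_{L^2_\tau}(\epsilon^2), \tag{11}
$$
with $U^{(1)}\in L^2$ odd and independent of $\epsilon$.

*Extension to the lattice.* Let $\Pi$ restrict Fourier transforms to $|\epsilon\xi|\le\rho$, and put $u^c=\Pi u$. Both $u$ and $\mathcal N(u)$ are bounded in $\mathcal X$. Hence $r=\mathcal N(u^c)-\Pi\mathcal N(u)$ satisfies
$$
\|r\|_{L^2_t}\le C\eta,\qquad \eta:=\epsilon^{-1/2}e^{-\sigma\rho/\epsilon}. \tag{12}
$$
Also $u^c-U=O(\epsilon)$ in $L^2_\tau\cap L^\infty$.

With $z=z(\epsilon\xi)$, define
$$
\Phi_n(t)=e^{-i\omega t}\int_{|\epsilon\xi|\le\rho}\hat\Phi_ne^{-i\xi\tau}d\xi,\qquad
\hat\Phi_n=\begin{cases}a_\epsilon z^n+(z\hat u_1-z^2a_\epsilon)z^{-n},&n\le1,\\ \hat u_n,&1\le n\le N,\\ \hat u_Nz^{n-N},&n\ge N.\end{cases} \tag{13}
$$
Parseval's identity gives $\Phi\in C^1(\mathbb R;\ell^2)$. Applying $\Pi$ to (9), and eliminating the leads as in (2), we find
$$
i\dot\Phi=H\Phi+\mathcal N(\Phi)-e^{-i\omega t}r. \tag{14}
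$$
Appendix 2 shows that $\Phi$ also matches the initial data:
$$
\|\Phi(t_0)-\phi(t_0)\|\le C\eta. \tag{15}
$$

### D. Control of the Error

The next estimate is the classical method of frozen coefficients [16]. Its proof is in Appendix 3.

**Lemma 2.** *For each $\delta>0$ there is a continuous nondecreasing function $m$, with $1\le m(t)\le m_\infty:=e^{(G+\delta)/\epsilon}$, such that the propagator of $i\dot y=(H-\omega+\mathcal N'(u^c))y$ from $t'$ to $t\ge t'$ has norm at most $C\,m(t)/m(t')$.*

Choose $\delta$ with $G+\delta<\sigma\rho$. Split $y=e^{i\omega t}(\phi-\Phi)$ as $y^{(1)}+y^{(2)}$, where $i\dot y^{(1)}=(H-\omega)y^{(1)}+r$ and $y^{(1)}(t_0)=y(t_0)$. Lemma 1, (12) and (15) give
$$
\sup_t\|y^{(1)}\|+\|Py^{(1)}\|_{L^2_t}\le C\eta .
$$
As long as $\|y\|\le1$,
$$
i\dot y^{(2)}=(H-\omega+\mathcal N'(u^c))y^{(2)}+S,\qquad S=\mathcal N'(u^c)y^{(1)}+O(|Py|^2).
$$
On $[t_0,t_1]$, let $Z=\sup\|y^{(2)}/m\|+\|Py^{(2)}/m\|_{L^2_t}$. Since $u^c$ is bounded and $\int|u^c|^2dt\le C/\epsilon$,
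$$
\|S/m\|_{L^1_t}\le C(\epsilon^{-1/2}\eta+m_\infty Z^2).
$$
Lemma 2 bounds $\sup\|y^{(2)}/m\|$ by $C\|S/m\|_{L^1_t}$. For the local norm we use Duhamel's formula for $H-\omega$, the monotonicity of $m$, Minkowski's inequality and Lemma 1:
$$
\|Py^{(2)}/m\|_{L^2_t}\le C\big\|(\mathcal N'(u^c)y^{(2)}+S)/m\big\|_{L^1_t}\le C\epsilon^{-1}\|S/m\|_{L^1_t}.
$$
Thus $Z\le C\epsilon^{-3/2}\eta+C\epsilon^{-1}m_\infty Z^2$. Now $Z$ is continuous in $t_1$, vanishes at $t_1=t_0$, and $\epsilon^{-5/2}\eta m_\infty\to0$. For small $\epsilon$ it follows that $Z\le2C\epsilon^{-3/2}\eta$ for every $t_1$. In particular,
$$
\sup_{t\ge t_0}\|\phi(t)-\Phi(t)\|\le C\epsilon^{-2}e^{-(\sigma\rho-G-\delta)/\epsilon}. \tag{16}
$$

This proves the uniform approximation of $P\phi$. The bound on $Z$ also gives $P\phi\in L^2(t_0,\infty)$, and then $P\phi\to0$ by uniform continuity. Lemma 1 with $S=\mathcal N(\phi)$ gives $\phi_0,\phi_{N+1}\in L^2_t$. The fluxes into both leads are therefore integrable, so $\mathcal T$ and $\mathcal R$ exist.

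It remains to evaluate the outgoing masses. A free wave $\int_{|\epsilon\xi|\le\rho} a(\xi)z^{\pm n}e^{-i(\omega+\epsilon\xi)t}d\xi$ has mass
$$
\frac{2\pi}{\epsilon}\int_{|\epsilon\xi|\le\rho}|a(\xi)|^2v(\epsilon\xi)\,d\xi. \tag{17}
$$
All of this mass moves to $n=\pm\infty$ as $t\to+\infty$, and to $n=\mp\infty$ as $t\to-\infty$. This follows from nonstationary phase for smooth compactly supported $a$, and then by density.

By (8) and (11), each outgoing amplitude in (13) is an even, exponentially decaying function, plus $\epsilon$ times an odd function, plus $O_{L^2}(\epsilon^2)$. All first-order terms in (17) thus integrate to zero. The transmitted and reflected masses are
$$
s\left[\int X(J(\tau))\,d\tau+O(\epsilon^2)\right],\qquad s\left[\int h_R(X(J(\tau)))\,d\tau+O(\epsilon^2)\right].
$$
Poisson summation gives $\|\phi(t_0)\|^2=s\int J(\tau)d\tau+O(e^{-cs^2})$. Hence
$$
\mathcal T=\frac1{\sqrt\pi J_0}\int_{-\infty}^\infty X(J_0e^{-x^2})\,dx+O(s^{-2}), \tag{18}
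$$
and the same holds for $\mathcal R$ with $h_R(X)$ in place of $X$. For $0<X'<X_0$, the inequality $X'<X(J_0e^{-x^2})$ is equivalent to $x^2<\ln(J_0/h(X'))$. Fubini's theorem now gives (5) and (6). ∎

## III. Explicit Computations for the Dimer

We take the dimer simulated in [5], with $\alpha_1=\alpha_2=1$ and $k=\pi/2$. Then $\omega=b=0$ and $J_0=I^2$. Write $V_1=-V_2=ig$ and $p=1+g$. The value $g=+\gamma$ describes incidence on the gain site, and $g=-\gamma$ incidence on the lossy site. Subscripts $\pm$ refer to these two cases.

**Theorem 2.**

1. *For $0<\gamma<\sqrt2$, conditions (A) and (B) hold at every amplitude. Whenever Theorem 1 applies in both directions, $\mathcal T_+<\mathcal T_-$ for large $s$.*
2. *For $0<\gamma\le1$, every plane wave incident on the gain site with $|T|^2\ge\gamma^2/\sqrt{12}$ has $\Gamma>0$.*
3. *Theorem 1 applies in both directions if $0<\gamma\le0.1$ and $I\le1$. It also applies if $0<\gamma\ln(2+I)\le c_*$, where $c_*>0$ is an absolute constant.*

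For example, at $\gamma=0.1$ the plane waves incident on the gain site are unstable for $|T|\ge0.054$. Nevertheless, they determine the transmission of wide packets of amplitude $I=1$.

*Proof of part 1.* Equation (2) gives $\psi_1=(X-ip)\psi_2$ and $2R_0=(Y-i(1-g))\psi_1-\psi_2$, where $Y=|\psi_1|^2=X(X^2+p^2)$. Therefore
$$
4h(X)=(2-g^2)^2X+c_gX^3+(3p^4-2)X^5+3p^2X^7+X^9, \tag{19}
$$
$$
c_g=p^6+8-(p+2)^2=g^2\big[(p^2+2)(p+1)^2+2\big]\ge0.
$$
Flux balance gives $h_R=h-X+g(Y-X)$.

The $X^4$ coefficient of $4h'$ is at least $-10$, and all other coefficients are nonnegative. There are three cases.

- For $p\ge1$, the $X^4$ coefficient is positive.
- For $\frac12\le p\le1$, we have $(2-g^2)^2+9X^8\ge10.5X^4$.
- For $1-\sqrt2<p\le\frac12$, we have $c_g\ge7/4$. The arithmetic-geometric mean inequality gives $3c_gX^2+9X^8\ge3(81c_g^2/4)^{1/3}X^4\ge11X^4$.

Thus $h'>0$ on the real line. Next, (19) yields
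$$
h_+(X)-h_-(X)=\gamma X^3\big[\gamma^2(10+3\gamma^2)+6(1+\gamma^2)X^2+3X^4\big].
$$
This is positive for $X>0$. Hence $X_+(J)<X_-(J)$ for $J>0$, and (18) proves part 1.

This is the direction of rectification observed in [5]. Expanding (18), which the Corollary permits for small $I$, also gives the rectification factor for every $0<\gamma<\sqrt2$:
$$
\lim_{s\to\infty}\frac{\mathcal T_+-\mathcal T_-}{\mathcal T_++\mathcal T_-}=-\frac{32\gamma^3(10+3\gamma^2)}{\sqrt3\,(2-\gamma^2)^6}\,I^4+O(I^8).
$$

*Proof of part 2.* Write an eigenvalue with positive real part as $\lambda=\mu-1/\mu$, with $\mu\in\Omega=\{\operatorname{Re}\mu>0,\ |\mu|>1\}$. In the leads, the two components of an eigenvector decay with ratios $i/\mu$ and $-i/\mu$. The equations on the dimer become $C_1\mathbf y_1=\mathbf y_2$ and $C_2\mathbf y_2=\mathbf y_1$, where
$$
C_1=\begin{pmatrix}2Y-i(\mu-g)&\psi_1^2\\ \bar\psi_1^2&2Y+i(\mu-g)\end{pmatrix},\qquad
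C_2=\begin{pmatrix}2X-i(\mu+g)&\psi_2^2\\ \bar\psi_2^2&2X+i(\mu+g)\end{pmatrix}.
$$
Unstable eigenvalues thus correspond exactly to the roots in $\Omega$ of $\chi=\det(C_1C_2-1)$:
$$
\chi(\mu,X)=(\mu^2+1-g^2)^2+3Y^2(\mu+g)^2+3X^2(\mu-g)^2+9X^2Y^2-10X^4-6p^2X^2. \tag{20}
$$
The same calculation gives $\mathcal D(2\sin\theta,X)=\chi(e^{-i\theta},X)$ for $|\theta|<\pi/2$. Comparison with (19) shows that $\chi(1,X)=4h'(X)$.

Write $\chi=\mu^4+c_2\mu^2+c_1\mu+c_0$, so that
$$
c_2=2(1-g^2)+3(X^2+Y^2),\qquad c_1=6g(Y^2-X^2).
$$
Factor it over the reals as $(\mu^2-a\mu+d_1)(\mu^2+a\mu+d_2)$ with $a\ge0$. Then
$$
c_2=d_1+d_2-a^2,\qquad c_1=a(d_1-d_2),\qquad c_0=d_1d_2. \tag{21}
$$
Let $0<g\le1$ and $X>0$. Then $c_1>0$, so $a>0$ and $d_1>d_2$. If $d_1>1$, the first factor has a root in $\Omega$. Stability therefore requires $d_2<d_1\le1$, which implies
$$
c_2<2,\qquad 1+c_0-c_2=(1-d_1)(1-d_2)+a^2>0.
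$$
The first inequality gives $3Y^2<2g^2$. Using this and $Y\ge X$ in the second gives
$$
0<g^4-3(1-g^2)(X^2+Y^2)+9X^2Y^2-10X^4-6p^2X^2\le g^4-6(2+2g-g^2)X^2\le g^4-12X^2.
$$
This proves part 2.

*Proof of part 3.* Let $|g|\le0.1$. There is no real root $\mu>1$, since $\chi(1,X)>0$ and $\chi$ increases for $\mu\ge1$. For a nonreal root in $\Omega$ we may take $a=2\operatorname{Re}\mu$ in (21). Then
$$
c_1^2=a^2[(c_2+a^2)^2-4c_0]\ge a^2(c_2^2-4c_0),
$$
where
$$
c_2^2-4c_0=12(1-2g^2)(X^2+Y^2)+24XY+9(Y^2-X^2)^2+16X^4.
$$
The right side is at least $(X+Y)^2[12(1-2g^2)+9(Y-X)^2]$. Since $\operatorname{Re}\lambda\le\operatorname{Re}\mu$, we obtain
$$
\Gamma\le\frac{3\gamma|Y-X|}{\sqrt{12(1-2\gamma^2)+9(Y-X)^2}}. \tag{22}
$$
For $I\le1$, Appendix 4 shows that $(\sigma,\rho)=(1/15,1)$ is admissible and that (22) gives $G<0.066<\sigma\rho$.

For general $I$, put $\Lambda=\sqrt{\ln(2+I)}$. In the rest of this proof, constants are independent of $I$ and of $|g|\le0.1$. By (19) and (22), $\Gamma(J)\le\gamma\min(1,CJ)$, so $G\le C\gamma\Lambda$.

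For real $X_1$ we have $\chi(1,X_1)\ge c(1+|X_1|)^8$. Since $\chi$ has degree eight in $X$, there is $\delta>0$ such that
$$
|\chi(e^{i\theta},X)-\chi(1,X_1)|\le\tfrac12\chi(1,X_1)\quad\text{for }|\theta|\le\delta,\ |X-X_1|\le\delta(1+|X_1|).
$$
On each such disc $\chi$ has no zero and $h$ is injective. By Rouché's theorem, the image covers a disc about $h(X_1)$ of radius $\frac12\delta(1+|X_1|)h'(X_1)\ge c(1+|h(X_1)|)$. The local inverses agree on the real axis, so they define $X(J)$ throughout $|\operatorname{Im}J|<c(1+|\operatorname{Re}J|)$.

On $K_\sigma$ we have $|\operatorname{Im}J|\le4\sigma|\operatorname{Re}\tau||J|$. Treating $|\operatorname{Re}\tau|\le\Lambda$ and $|\operatorname{Re}\tau|>\Lambda$ separately bounds this by $C\sigma\Lambda(1+|J|)$ for $\sigma\le1$. Hence $(c/\Lambda,\,2\sin\delta)$ is admissible for a small $c$. The condition $G<\sigma\rho$ follows when $\gamma\Lambda^2\le c_*$, with $c_*$ also chosen small enough to force $\gamma\le0.1$. ∎

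## IV. Conclusions

We have derived the transmittivity and reflectivity of wide Gaussian wavepackets from the plane wave polynomials of the oligomer. The formulas include the dependence on the launch distance, through $J_0$. They remain valid beyond the onset of plane wave instability, and for the dimer with weak gain they hold far beyond it. They also prove the wavepacket asymmetry seen numerically in [5], in the ranges stated above.

The result has limits. It is asymptotic in $s$, and we have not bounded the error at a particular width such as $s=10$. When $G>0$, the proof relies on an exponentially small initial error, so it does not cover noisy inputs. Condition (A) leaves out the Hamiltonian chains of [4], and condition (B) leaves out switching between branches. Passage through a fold and the sharp threshold for indefinite growth at the gain site are natural next problems.

## Appendix

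### 1. Proof of Lemma 1

Take $t_1=0$ and extend $S$ by zero. For large $\operatorname{Im}E$, let $\tilde y(E)=\int_0^\infty e^{iEt}y(t)\,dt$, and write $E=-z-1/z$ with $|z|<1$. Solving in the leads gives
$$
\tilde y_0=z\tilde y_1+\tilde f_-,\qquad \tilde y_{N+1}=z\tilde y_N+\tilde f_+ .
$$
Here $f_\pm(t)$ is the value at the end site when the initial data in that lead evolve with a Dirichlet boundary condition.

The sine transform gives $f_\pm(t)=\int_0^\pi e^{2it\cos q}a_\pm(q)\sin q\,dq$, with $\|a_\pm\|_{L^2}\le C\|y(0)\|$. Changing variables to $2\cos q$ and using Plancherel's identity gives $\|f_\pm\|_{L^2_t}\le C\|y(0)\|$.

On the oligomer,
$$
M(z)P\tilde y=-iPy(0)-\tilde S+\tilde f_-\mathbf e_1+\tilde f_+\mathbf e_N .
$$
Since $zM(z)\to1$ as $z\to0$, condition (A) implies $\|M(z)^{-1}\|\le C|z|\le C/(1+|E|)$. Thus $\tilde y_0,\dots,\tilde y_{N+1}$ extend to the Hardy space $H^2$ of the upper half-plane, with norms at most $C(\|y(0)\|+\|S\|_{L^2_t})$. The Paley–Wiener theorem gives the local estimate.

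The bound on $\sup\|y\|$ follows by integrating
$$
\tfrac{d}{dt}\|y\|^2=2\sum_n\operatorname{Im}V_n\,|y_n|^2+2\operatorname{Im}\sum_n\bar y_nS_n. \qquad ∎
$$

### 2. Proof of (15)

Let $1\le n\le N$ and $t\le t_0$. Deform the interval in (7) to the other three sides of a rectangle of height $K/s$ in the upper half-plane. There $\operatorname{Im}E(k+\kappa)\ge c\operatorname{Im}\kappa$, and $n-n_0\ge\ell s^2$. The top side and the vertical sides give, respectively, the two terms in
$$
|\Phi_n^{\rm in}(t)|\le C_Ke^{-K\ell s}e^{-cK|t-t_0|/s}+\frac{C_Ke^{-cs^2}}{1+|t-t_0|}.
$$
Choosing $K>\sigma\rho/(\ell v)$ gives $\|P\Phi^{\rm in}\|_{L^2(-\infty,t_0)}\le C\eta$.

By (14), the difference $\zeta=\Phi-\Phi^{\rm in}$ satisfies
$$
i\dot\zeta=H\zeta+V\Phi^{\rm in}+\mathcal N(\Phi)-e^{-i\omega t}r.
$$
By (13) and the property of free waves stated after (17), $\|\zeta(t)\|\to0$ as $t\to-\infty$. Also $P\zeta\in L^2_t$. Since $\epsilon t_0=-\ell s$, we have $\sup_{t\le t_0}|P\Phi|=O(\epsilon)$. Lemma 1 with $t_1\to-\infty$ now gives
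$$
\|\zeta(t_0)\|+\|P\zeta\|_{L^2(-\infty,t_0)}\le C\eta+C\epsilon^2\|P\zeta\|_{L^2(-\infty,t_0)}.
$$
Absorb the last term and use $\|\Phi^{\rm in}(t_0)-\phi(t_0)\|\le Ce^{-cs^2}$. ∎

### 3. Proof of Lemma 2

First replace $u^c$ by $U$, and write $\mathcal L(\tau)=-i(H-\omega+\mathcal N'(U(\tau)))$. We construct $\Gamma_\delta\ge0$ with $\int\Gamma_\delta\,d\tau\le G+\delta$, and set $m(t)=\exp\big(\epsilon^{-1}\int_{-\infty}^{\epsilon t}\Gamma_\delta\,d\tau\big)$.

For $|\tau|>\tau_1$, take $\Gamma_\delta=C|U(\tau)|^2$. Lemma 1 and Gronwall's inequality give the required bound on both tails. Choose $\tau_1$ so that they contribute at most $\delta/2$ to the integral.

On $[-\tau_1,\tau_1]$, the function $\Gamma(J(\tau))$ is upper semicontinuous. It therefore has a continuous strict majorant $\Gamma_\delta$ with integral at most $G+\delta/2$. For each $\tau_*$, choose $a$ strictly between $\Gamma(J(\tau_*))$ and $\Gamma_\delta(\tau_*)$. Since $\mathcal L(\tau_*)$ is bounded, $\|e^{t\mathcal L(\tau_*)}\|\le C_*e^{at}$ for $t\ge0$. On an interval about $\tau_*$,
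$$
a+C_*\|\mathcal L(\tau)-\mathcal L(\tau_*)\|\le\Gamma_\delta(\tau),
$$
so Gronwall's inequality gives the bound there with constant $C_*$. Finitely many such intervals, independent of $\epsilon$, cover $[-\tau_1,\tau_1]$. Multiplying their bounds proves the claim for $U$.

Finally,
$$
\int\|\mathcal N'(u^c)-\mathcal N'(U)\|\,dt\le C\epsilon^{-1}\|u^c-U\|_{L^2_\tau}\le C.
$$
By Gronwall's inequality, returning to $u^c$ changes only the constant. ∎

### 4. The constants for $\gamma\le0.1$ and $I\le1$

Let $Q=\{|\operatorname{Re}X|\le0.85,\ |\operatorname{Im}X|\le0.09\}$. Take $\mu=e^{i\theta}$ with $|\theta|\le\pi/6$, which corresponds to $\rho=1$.

*The determinant has no zero on $Q$.* By (20), $\chi/\mu=\sum_{j=0}^4b_jX^{2j}$, where
$$
\begin{aligned}
b_0&=\mu^3+2(1-g^2)\mu+(1-g^2)^2/\mu,\\
b_1&=3(p^4+1)(\mu+g^2/\mu)+6g(p^4-1)-6p^2/\mu,\\
b_2&=6p^2(\mu+2g+g^2/\mu)+(9p^4-10)/\mu,\\
b_3&=6(\cos\theta+g)+(18p^2+3g^2-3)/\mu,\qquad b_4=9/\mu .
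\end{aligned}
$$
For $0.9\le p\le1.1$, these expressions give
$$
\operatorname{Re}b_0\ge2.56,\quad 0\le\operatorname{Re}b_1\le0.5,\quad|\operatorname{Im}b_1|\le7.33,\quad-0.31\le\operatorname{Re}b_2\le12,\quad|\operatorname{Im}b_2|\le4.48 .
$$
The upper bounds on $\operatorname{Re}b_1$ and $\operatorname{Re}b_2$ come from $\theta=0$, where $b_1=3c_g$ and $b_2=15p^4-10$. Also $|b_3|\le25.5$, and $b_3$, $b_4$ have arguments in $[-\pi/6,\pi/6]$.

On $Q$ we have
$$
\operatorname{Re}X^2\ge-0.0081,\quad|\operatorname{Im}X^2|\le0.153,\quad-0.0006\le\operatorname{Re}X^4\le0.534,\quad|\operatorname{Im}X^4|\le0.222 .
$$
For $n=6,8$ and $|\vartheta|\le\pi/6$, minimize $\operatorname{Re}(e^{i\vartheta}X^n)$ over a whole horizontal line with $|\operatorname{Im}X|\le0.09$. At the minimum, $e^{i\vartheta}X^{n-1}$ is purely imaginary. The minimum is therefore at least $-0.09|X|^{n-1}$, and either $X=0$ or $X$ makes an angle of at least $\pi/(3n-3)$ with the real axis. Thus
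$$
\operatorname{Re}(e^{i\vartheta}X^n)\ge-\frac{0.09^n}{\sin^{n-1}(\pi/(3n-3))}.
$$
This gives $\operatorname{Re}(b_3X^6+b_4X^8)\ge-0.06$. Altogether,
$$
\operatorname{Re}(\chi/\mu)\ge2.56-(0.005+1.122)-(0.166+0.995)-0.06>0.2 .
$$

*The branch stays in $Q$.* At $\mu=1$ all $b_j$ are real and $b_0\ge3.96$. The same bounds give $4\operatorname{Re}h'\ge3.96-0.005-0.166-0.06$, so $\operatorname{Re}h'\ge0.93$. Hence $h$ is injective on the convex set $Q$. On its horizontal sides, $|\operatorname{Im}h|\ge0.93\times0.09>0.083$.

On the side $\operatorname{Re}X=0.85$ we have $|\arg X|\le0.106$. Therefore
$$
\operatorname{Re}X^3\ge0,\quad 0\le\operatorname{Re}X^5\le0.457,\quad\operatorname{Re}X^7\ge0.236,\quad\operatorname{Re}X^9\ge0.133 .
$$
By (19), $4\operatorname{Re}h\ge3.366-0.015+0.573+0.133>4.04$. Since $h$ is odd, $|h|>1.01$ on both vertical sides.

The connected set $\{|J|\le1.01,\ |\operatorname{Im}J|\le0.083\}$ thus contains $h(0)$ and avoids $h(\partial Q)$, so it lies in the image of the interior of $Q$. It contains $K_\sigma$ for $\sigma=1/15$, because on $K_\sigma$
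$$
|J|\le e^{2\sigma^2}<1.01,\qquad|\operatorname{Im}J|\le4\sigma e^{2\sigma^2}\max_{x\ge0}xe^{-2x^2}<0.082 .
$$
Therefore $(1/15,1)$ is admissible.

*The growth exponent.* For $0\le J\le1$ we now know that $x:=X(J)^2\le0.7225$. We claim that $|Y-X|\le0.6J$. By (19), it suffices to show
$$
3.96+(3p^4-2)x^2+3p^2x^3+x^4\ge\tfrac{20}{3}|p^2-1+x| .
$$
If $p^2-1+x\le0$, the right side is below $1.3$ and the left side exceeds $3.9$. Otherwise, the left side minus the right side decreases with $p^2$, since $6p^2x^2+3x^3<5$. It is therefore at least
$$
2.56+2.39x^2+3.63x^3+x^4-\tfrac{20}3x .
$$
This function is convex for $x\ge0$. At $x=1/2$ its value exceeds $0.34$ and its slope lies in $(-1.06,0)$, so it is positive on $[0,0.7225]$. This proves the claim.

Finally, (22) gives $\Gamma(J)\le0.0875\times0.6\,J$. Hence $G\le0.0525\sqrt{\pi/2}<0.066<1/15$. ∎
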